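\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\epsilon}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\exc}{\operatorname{exc}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\inter}{\operatorname{int}}

\begin{document}

\title{On metrically rigid discrete subsets of Hadamard manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A subset $S$ of a complete Riemannian manifold $X$ is {\it metrically rigid} if every complete connected Riemannian manifold of the same dimension which contains an isometric copy of $S$ is isometric to $X$. Eilat and Klartag proved that nets in the Euclidean plane are metrically rigid, and asked about discrete subsets of simply connected manifolds of nonpositive curvature. We show that every such manifold, of any dimension, has a metrically rigid discrete subset. Indeed any subset which is fine enough, and becomes dense fast enough at infinity, is rigid. Nothing is assumed about the curvature, volume growth or topology of the second manifold.

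\medskip

We also show that a map from a Hadamard manifold to a simply connected manifold without conjugate points of the same dimension is asymptotic to an isometry, as soon as it preserves distances up to a sufficiently small and rapidly decaying additive error. The proofs combine an upper bound for the volume of the target, obtained from winding numbers, with a blow-up argument leading to the geodesic ray transform.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\medskip

A basic rigidity problem in Riemannian geometry is to decide which sets of distances determine a metric. Michel's boundary rigidity conjecture \cite{michel} predicts that a compact simple manifold is determined by the distances between its boundary points. This was proved for surfaces by Pestov and Uhlmann \cite{pu}, and in higher dimensions for nonpositive curvature, among other cases, by Stefanov, Uhlmann and Vasy \cite{suv}. Here the data is a smooth function, whose derivatives give the directions of geodesics and the volume. If only the distances between the points of a discrete set are known, then one expects in general to recover the metric only approximately.

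\medskip

Eilat and Klartag \cite{ek} discovered that exact recovery is sometimes possible. They call a subset $S$ of a complete connected Riemannian $n$-manifold $X$ {\it metrically rigid} if every complete connected Riemannian $n$-manifold $M$ admitting a distance preserving map $S \to M$ is isometric to $X$, and they prove that every net in the Euclidean plane is metrically rigid. For nets in $\R^n$ they show that $M$ is diffeomorphic to $\R^n$, and Eilat \cite{eilat} showed that the image of the net is a net in $M$. The last step of the proof in the plane uses an area growth theorem for surfaces, and we know of no published example of a metrically rigid discrete set in dimension $n \geq 3$.

\medskip

Eilat and Klartag raise in \cite[Section 1]{ek} the question of the metric rigidity of discrete subsets of {\it Hadamard manifolds}, that is of complete simply connected manifolds of nonpositive sectional curvature. We prove that rigid discrete subsets always exist:

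\medskip

\begin{theorem} \label{existence} Every Hadamard manifold contains a metrically rigid closed discrete subset.
\end{theorem}

\medskip

All manifolds and metrics in this article are smooth. We fix a Hadamard manifold $X$ of dimension $n \geq 2$ and a point $o \in X$. We write $|y| = d(o,y)$, and $B_r, \Sigma_r$ for the closed ball and the sphere of radius $r$ about $o$. A {\it gauge} is a nonincreasing function $\ep : [0,\infty) \to (0,\infty)$ tending to zero. We say $S \subset X$ is {\it $\ep$-dense} if $d(y,S) < \ep(|y|)$ for all $y \in X$. Taking a sufficiently fine finite subset of each annulus $B_{k+1} - \inter B_k$ gives a closed discrete $\ep$-dense set, so Theorem \ref{existence} is a consequence of the following, proved in section 7:

\medskip

\begin{theorem} \label{mainthm} There is a gauge $\ep$, depending only on $(X,o)$, with the following property. If $S \subset X$ is $\ep$-dense and $M$ is a complete connected Riemannian $n$-manifold, then any distance preserving map $\iota : S \to M$ extends to an isometry of $X$ onto $M$.
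\end{theorem}

\medskip

Such a set $S$ embeds isometrically in no complete manifold $N$ of dimension $k < n$, as one sees by taking $M = N \times \R^{n-k}$. We remark that the gauge comes from a compactness argument and is not explicit. Its decay is essential to the proof, and we do not decide whether ordinary nets in $\R^n$ are rigid for $n \geq 3$.

\medskip

We call a complete connected Riemannian manifold {\it straight} if all its geodesics are minimizing, or equivalently if it is simply connected and has no conjugate points. We show in section 2 that the manifold $M$ above is straight. From then on the distances need only be known approximately. We say that $F : X \to M$ is an {\it $\ep$-map} if
$$
|d(F(y),F(y')) - d(y,y')| \leq \ep(|y|) + \ep(|y'|)
$$
for all $y,y' \in X$. We have:

\medskip

\begin{theorem} \label{almost} There is a gauge $\ep$, depending only on $(X,o)$, such that for any $\ep$-map $F$ from $X$ to a straight $n$-manifold $M$ there is a surjective isometry $I : X \to M$ with $d(I(y),F(y)) \leq \ep(|y|)$ for all $y \in X$.
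\end{theorem}

\medskip

The difficulty in these Theorems is that the gauge is chosen before $M$. The curvature of $M$ may therefore be arbitrarily large at the scale of $\ep$, so results for metrics which are close in a smooth topology, such as those of \cite{cds}, \cite{su}, do not apply. There is not even an evident bound on the volume of $M$. To state the bound we obtain, we associate to a gauge $\ep$ the function
$$
\tau(r) := 9 \sum_{k \geq \lfloor r \rfloor} \sqrt{(k+1)\ep(k)}.
$$
We prove in section 4:

\medskip

\begin{theorem} \label{volume} There is a gauge $\ep_0$, depending only on $(X,o)$, with the following property. Let $\ep$ be a gauge such that $\tau(0) \leq 1/4$ and $\ep(t) \leq \ep_0(t)$ for all large $t$. Then any continuous $\ep$-map $F$ from $X$ to a straight $n$-manifold satisfies
$$
\vol F(B_r) \leq \vol B_{r + \tau(r-1)}
$$
for all $r \geq 1$.
\end{theorem}

\medskip

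Here the volume is computed from the distances to a sphere $\Sigma_\rho$ with $\rho \to \infty$. The error term depends on the geometry of $M$ only in a fixed compact set, and so disappears in the limit.

\medskip

The remainder of the proof takes place in the Banach spaces $C(\Sigma_R)$, into which balls of $X$ and of $M$ are mapped by distance functions. Projecting onto the image of $X$ gives maps from $M$ to $X$. Estimating the Jacobian of such a projection is the method of Burago and Ivanov \cite{bi1}, \cite{bi2} for metrics close to flat or hyperbolic ones, extended by Ruan \cite{ruan} to the other rank one symmetric spaces. A related Gromov--Hausdorff stability theorem for convex Euclidean domains is due to Ivanov \cite{ivanov1}. Nearest points for the supremum norm were used by Biswas \cite{biswas} to extend boundary maps to almost isometries, and we use them in the same way in section 7.

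\medskip

For a general Hadamard manifold no volume decreasing projection is known. The Jacobian inequality of section 5 has an error term of the wrong sign, but of lower order. We remove it in section 6 by a blow-up argument of the kind used for minimal surfaces (see \cite{allard}), together with the theorem of Pestov and Sharafutdinov \cite{ps} on the ray transform. The outcome is that closeness of $M$ to $X$ on a ball improves by itself to an accuracy governed by the gauge near the boundary of the ball and beyond. This can be iterated over larger and larger balls.

\medskip

\section{Dense subsets and conjugate points}

\medskip

The {\it excess} of three points of a metric space is
$$
\exc(a,x,b) := d(a,x) + d(x,b) - d(a,b) \geq 0.
$$
It does not increase when $a$ or $b$ is moved towards $x$ along a minimizing geodesic. For $y \in X$ we write $-y = \exp_o(-\exp_o^{-1} y)$. We use Borsuk's theorem in the following form:

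\medskip

\begin{lemma} \label{borsuk} A continuous map $w : \Sigma_t \to S^{n-1}$ such that $w(y) \neq w(-y)$ for all $y$ has odd degree.
\end{lemma}

\noindent{\bf Proof:} Normalizing $w(y) - \lambda w(-y)$, $0 \leq \lambda \leq 1$, gives a homotopy from $w$ to an odd map. $\diamond$

\medskip

The next proof adapts the degree argument used in \cite{ek} for geodesics through the points of a Euclidean net.

\medskip

\begin{prop} \label{straight} Let $S \subset X$ be $\ep$-dense for some gauge $\ep$. If $S$ admits a distance preserving map to a complete connected Riemannian $n$-manifold $M$, then $M$ is straight.
\end{prop}

\noindent{\bf Proof:} We identify $S$ with its image, and choose for each $y \in X$ a point $s(y) \in S$ within $\ep(|y|)$ of $y$. Call $x \in M$ {\it good} if for every sequence $s_j \in S$ tending to infinity there are points $z_j \in M$ with $d(x,z_j) \geq 1$ and $\exc(s_j,x,z_j) \to 0$.

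\medskip

\noindent{\bf Claim.} Every geodesic $[0,\infty) \to M$ starting at a good point $x$ is minimizing.

\medskip

\noindent{\bf Proof of Claim:} For $s \in S - \{x\}$ let $w(s) \in T^1_x M$ be the initial vector of some minimizing geodesic from $x$ to $s$.

\medskip

Suppose $s_j, s_j' \to \infty$ and $d(s_j,s_j') \to 0$. Then $\exc(s_j,x,z_j)$ and $\exc(s_j',x,z_j)$ tend to zero for the same points $z_j$. Consider a subsequence along which $w(s_j)$, $w(s'_j)$ and the initial vectors of minimizing geodesics from $x$ to $z_j$ converge to $w, w', w''$. Then $d(\exp_x w, \exp_x w'') = d(\exp_x w', \exp_x w'') = 2$, so $w = -w'' = w'$. It follows that $|w(s_j) - w(s_j')| \to 0$.

\medskip

Next, $\exc(s(y),x,s(-y))$ is bounded by some $T > 0$ independent of $y$, because $d(x,s(\pm y)) \leq |y| + O(1)$ and $d(s(y),s(-y)) \geq 2|y| - O(1)$. If $w(s(y)) - w(s(-y))$ tended to zero along a sequence $y \to \infty$, then the distance between the two corresponding geodesics at time $T$ would tend to zero, and the excess would be at least $2T - o(1)$. Hence $|w(s(y)) - w(s(-y))|$ is bounded away from zero for $|y|$ large.

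\medskip

For $t$ large, average the values of $w \circ s$ by a partition of unity on $\Sigma_t$ subordinate to balls of radius $1/t$, and normalize. By the first observation this gives a continuous map $w_t : \Sigma_t \to T^1_x M$ whose uniform distance to $w \circ s$ tends to zero as $t \to \infty$. By the second observation and Lemma \ref{borsuk}, $w_t$ is onto. Thus every unit vector at $x$ is a limit of vectors $w(s_j)$ with $s_j \to \infty$, and so generates a minimizing ray. This proves the Claim.

\medskip

Every point $x \in S$ is good: take $z_j = s(y_j)$, where $y_j \to \infty$ lies on the continuation beyond $x$ of the geodesic of $X$ from $s_j$ to $x$. By the Claim, all geodesics of $M$ starting on $S$ are minimizing. Then every $x \in M$ is good, since we may take $z_j$ on the continuation beyond $x$ of the geodesic of $M$ from $s_j$ to $x$. Applying the Claim again finishes the proof. $\diamond$

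\medskip

\section{Almost isometric maps to straight manifolds}

\medskip

From now on $M$ is a straight $n$-manifold. Its exponential maps are diffeomorphisms, and its distance function is smooth off the diagonal.

\medskip

\begin{lemma} \label{continuous} For every gauge $\ep$ there is a gauge $\ep'$ such that for any $\ep'$-map $F_0 : X \to M$ there is a continuous $\ep$-map $F : X \to M$ with $d(F(y),F_0(y)) \leq \ep(|y|)$ for all $y$.
\end{lemma}

\noindent{\bf Proof:} Let $\ep'(t) = \min(1,\ep(t+1))/(3n+4)$. Triangulate $X$ so that each simplex containing a point $y$ has diameter at most $\ep'(|y|)$, and order the vertices. Put $F = F_0$ on the vertices, and define $F$ on a simplex $[v_0,\dots,v_k]$ inductively as the geodesic cone from $F(v_0)$ over its restriction to $[v_1,\dots,v_k]$.

Let $y$ lie in this simplex and let $a = \ep'(\max(|y|-1,0))$. The points $F_0(y), F_0(v_i)$ have mutual distances at most $3a$, and by induction the image of the simplex lies within $3ka$ of $F(v_0)$. Hence $d(F(y),F_0(y)) \leq (3n+3)a$. The Lemma follows since $(3n+4)a \leq \ep(|y|)$. $\diamond$

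\medskip

In the rest of this section and in the next, $F : X \to M$ is a continuous $\ep$-map and $\tau(0) \leq 1/4$. Note that $\ep \leq \tau$ and $\ep(0) < 10^{-3}$. The map $F$ is proper, and its fibres have diameter at most $2\ep(0)$.

\medskip

\begin{lemma} \label{onto} The map $F$ has odd degree. In particular it is surjective.
\end{lemma}

\noindent{\bf Proof:} Let $y \in \Sigma_1$. The points $F(y), F(-y)$ do not lie on a common ray from $F(o)$, for otherwise their distance would be at most $4\ep(0)$. By Lemma \ref{borsuk} the winding number of $F|\Sigma_1$ about $F(o)$ is odd. This is the degree of $F$, since $F^{-1}(F(o)) \subset \inter B_1$. $\diamond$

\medskip

We orient $X$ and $M$ so that $\deg F > 0$. For $s > 1$ the open set $U_s := M - F(X - \inter B_s)$ satisfies $F(B_{s-1/2}) \subset U_s \subset F(B_s)$.

\medskip

\begin{lemma} \label{degree} Let $\psi : F(B_s) \to X$ be a continuous map such that $d(\psi(F(y)),y) \leq 1/2$ for all $y \in B_s$. Then $\psi^{-1}(B_{s-1})$ is a compact subset of $U_s$, the map $\psi|U_s$ has degree one over $B_{s-1}$, and $\deg F = 1$.
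\end{lemma}

\noindent{\bf Proof:} We have $\psi^{-1}(B_{s-1}) \subset F(B_{s-1/2})$. The geodesic homotopy from $\psi \circ F$ to the identity keeps $\Sigma_s$ outside $B_{s-1}$, hence $\deg \psi \cdot \deg F = 1$. $\diamond$

\medskip

\begin{lemma} \label{shadow} {\bf (Shadowing)} Let $\gamma : \R \to M$ be a unit speed geodesic, choose points $y(t) \in F^{-1}(\gamma(t))$, and let $r = |y(0)|$. If $\ell \geq 2r+2$, then the midpoint of $[y(-\ell),y(\ell)]$ lies within $\tau(r)$ of $y(0)$.
\end{lemma}

\noindent{\bf Proof:} Suppose $a,z,b \in X$ are such that $d(a,z), d(z,b), d(a,b)$ differ from $t, t', t+t'$ by at most $\eta$, where $t,t' \geq 1 \geq \eta$. Let $z'$ divide $[a,b]$ in the ratio $t : t'$ and let $\lambda = t/(t+t')$. The CAT(0) inequality gives
\begin{equation} \label{cat}
d(z,z')^2 \leq (1-\lambda) d(z,a)^2 + \lambda d(z,b)^2 - \lambda(1-\lambda) d(a,b)^2 \leq 7\eta \min(t,t').
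\end{equation}

Let $m_t$ be the midpoint of $[y(-t),y(t)]$, let $k = \lfloor r \rfloor$, and choose $t_0 \in [2r+2,2r+3)$ such that $\ell - t_0$ is an integer. Note that $|y(t)| \geq |t| - r - 1$. By (\ref{cat}) with $\eta = 2\ep(r)$,
$$
d(y(0),m_{t_0})^2 \leq 14(2r+3)\ep(r) \leq 70(k+1)\ep(k).
$$
Now let $t = t_0 + i$, where $i \geq 0$ is an integer. By (\ref{cat}) the points $y(\pm t)$ lie within $\sqrt{14\ep(k+1+i)}$ of two points of $[y(-t-1),y(t+1)]$ whose midpoint is $m_{t+1}$. By convexity of the distance function, $d(m_t,m_{t+1})$ satisfies the same bound. Summing over $i$ gives the Lemma. $\diamond$

\medskip

\section{Winding numbers and volume comparison}

\medskip

We fix $r \geq 1$ and $0 < \eta < 1/4$, and put $s = r+3$, $U = U_s$. For a large integer $\rho \geq 10(s+2)$ we let
$$
\Sigma = \Sigma_\rho, \qquad \delta = \sqrt{\ep(\rho/2)}.
$$
Two kinds of constants occur in this section. We write $C_\rho$ for constants which depend only on $(X,o)$ and $\rho$. We write $K$ for constants which may depend on $M,F,r,\eta$, but not on $\rho$. Only finitely many constants of the first kind occur for each $\rho$, and we choose the gauge $\ep_0$ of Theorem \ref{volume} so that $C_\rho \, \ep_0(\rho/2)^{1/(2n)} \to 0$ for each of them. Thus
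\begin{equation} \label{decay}
K C_\rho \, \delta^{1/n} \to 0 \quad \hbox{as } \rho \to \infty.
\end{equation}

For $x \in F(B_s)$ and $q \in X$ near $\Sigma$ we define
$$
b_q(x) := d(x,F(q)), \qquad \theta_0(x,q) := \nabla b_q(x) \in T^1_x M.
$$
These are only continuous in $q$. The next Lemma shows that down to the scale $\delta$ they behave like their counterparts in $X$.

\medskip

\begin{lemma} \label{osculate} Let $y \in B_s$, $x = F(y)$ and $q \in \Sigma$. There is a point $m \in X$ with $d(m,y) \leq \tau(|y|)$ such that for all $q' \in X$ with $d(q,q') \leq 1/2$ we have
\begin{align}
|b_{q'}(x) - d(m,q')| & \leq C_\rho (d(q,q')^2 + \delta^2), \label{osc1} \\
|\theta_0(x,q') - \theta_0(x,q)| & \leq K C_\rho (d(q,q') + \delta). \label{osc2}
\end{align}
Moreover the fibres of $\theta_0(x,\cdot) : \Sigma \to T^1_x M$ have diameter at most $12\delta^2$.
\end{lemma}

\noindent{\bf Proof:} We use the following consequence of Taylor's formula. If $g \geq 0$ has Hessian bounded by $C$ on a ball $B(z,1/2)$ and $g(z) \leq 2$, then
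\begin{equation} \label{taylor}
|\nabla g(z)|^2 \leq C' g(z), \qquad g \leq C'(g(z) + d(z,\cdot)^2) \hbox{ on } B(z,1/2),
\end{equation}
where $C'$ depends only on $C$.

\medskip

Let $\gamma$ be the unit speed geodesic with $\gamma(0) = x$, $\gamma(\ell) = F(q)$, where $\ell = b_q(x)$, so $|\ell - \rho| \leq s+1$. Choose preimages $a, y^-, y^+$ of $\gamma(-\ell), \gamma(\ell-1), \gamma(\ell+1)$ under $F$. These lie in $B_{2\rho} - B_{\rho/2}$, as do $q$ and $q'$, and $F$ changes distances in this region by at most $2\delta^2$. Let $m$ be the midpoint of $[a,q]$. By Lemma \ref{shadow}, $d(m,y) \leq \tau(|y|)$.

\medskip

For $t \geq 0$ put $b^t(q') = d(\gamma(-t),F(q')) - t$, so that $b^0(q') = b_{q'}(x)$. The triangle inequality gives
$$
\ell + 1 - d(y^+,q') - 2\delta^2 \leq b^t(q') \leq \ell - 1 + d(y^-,q') + 2\delta^2.
$$
These bounds do not depend on $t$, and differ by at most $g(q') + 6\delta^2$, where $g = \exc(y^-,\cdot,y^+)$. Since $g(q) \leq 6\delta^2$, we obtain from (\ref{taylor})
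\begin{equation} \label{barrier}
|b^t(q') - b_{q'}(x)| \leq C_\rho(d(q,q')^2 + \delta^2).
\end{equation}

First take $t = \ell$. Up to an error of $3\delta^2$, $b^\ell(q')$ equals $d(m,q') - \exc(a,m,q')$. The function $\exc(a,m,\cdot)$ vanishes at $q$, so (\ref{osc1}) follows from (\ref{taylor}) and (\ref{barrier}).

\medskip

Next take $t = 1$. Let $z$ be the point of $[x,F(q')]$ at distance one from $x$. The function $\exc(\gamma(-1),\cdot,z)$ on $M$ has gradient $\theta_0(x,q') - \theta_0(x,q)$ at $x$, and its value at $x$ is at most
$$
\exc(\gamma(-1),x,F(q')) = b_{q'}(x) - b^1(q').
$$
Its Hessian on $B(x,1/2)$ is bounded by a constant $K$, because $\gamma(-1)$ and $z$ are at distance one from a point of the fixed compact set $F(B_s)$. Now (\ref{osc2}) follows from (\ref{taylor}) and (\ref{barrier}).

\medskip

Finally let $q' \in \Sigma$ be any point with $\theta_0(x,q') = \theta_0(x,q)$. Exchanging $q,q'$ if necessary, we may assume $F(q') = \gamma(\ell')$ with $\ell' \geq \ell$. Then
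$$
d(m,q') - d(m,q) \geq d(a,q') - d(a,q) \geq \ell' - \ell - 4\delta^2 \geq d(q,q') - 6\delta^2.
$$
The segment $[q,q']$ has length at most $2s+3$, so it lies outside $B_{\rho/2}$. Since $|m| \leq \rho/10$, angle comparison shows that the gradient of $d(m,\cdot) - d(o,\cdot)$ has norm at most $1/2$ along it. As $|q| = |q'|$, the left-hand side above is at most $d(q,q')/2$. Hence $d(q,q') \leq 12\delta^2$. $\diamond$

\medskip

We now compute one integral in two ways. The computation is a signed form of Santal\'o's formula; compare \cite{ivanov2}.

\medskip

\noindent{\bf Proof of Theorem \ref{volume}:} Let $G(x,\cdot)$ be the convolution of the function $q \mapsto b_q(x)$, in the chart $\exp_o$, with a standard mollifier of radius $\delta$. Then $G$ is smooth in $(x,q)$. Let $\theta = \nabla_x G$, which is the convolution of $\theta_0$ with the same mollifier. Let $x,q,m$ be as in Lemma \ref{osculate}, and write $\partial$ for differentiation in $q$ along $\Sigma$. From (\ref{osc1}) and (\ref{osc2}) we get, at the point $(x,q)$,
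\begin{gather}
|G - d(m,\cdot)| + |\partial G - \partial d(m,\cdot)| \leq C_\rho \delta, \qquad |\partial^2 G| \leq C_\rho, \label{mol1} \\
|\theta - \theta_0| \leq K C_\rho \delta, \qquad |\partial \theta| \leq K C_\rho. \label{mol2}
\end{gather}

A point of $\inter B_\rho$ is determined by its distance from $q$ and by the tangential part of its direction at $q$. So the map
$$
\Psi_q : \inter B_\rho \to \R \times T^*_q \Sigma, \qquad z \mapsto (d(z,q), \partial d(z,q))
$$
is a diffeomorphism onto an open set, depending smoothly on $q$. By (\ref{mol1}) and (\ref{decay}), for $\rho$ large we can define
$$
\Phi_q(x) := \Psi_q^{-1}(G(x,q), \partial G(x,q)), \qquad x \in F(B_s).
$$
This point is $C_\rho$-Lipschitz as a function of $q$, and
\begin{equation} \label{near}
d(\Phi_q(F(y)),y) \leq \tau(|y|) + C_\rho \delta \leq \tau(|y|) + \eta \leq 1/2
\end{equation}
for $y \in B_s$. In particular Lemma \ref{degree} applies to $\Phi_q$.

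\medskip

Let $r' = r + \tau(r-1)$, and fix a smooth function $\kappa : X \to [0,1]$ equal to $1$ on $B_{r'+\eta}$ and supported in $B_{r'+2\eta} \subset B_{s-1}$. Considering separately the cases $|y| \leq r-1$ and $r-1 \leq |y| \leq r$ in (\ref{near}), we see that $\kappa(\Phi_q(x)) = 1$ for all $x \in F(B_r)$, $q \in \Sigma$.

\medskip

Using an oriented orthonormal basis of $T_q \Sigma$, let $J(x,q) = \det(\theta,\partial_1 \theta,\dots,\partial_{n-1}\theta)$. This is the Jacobian of $x \mapsto (G,\partial G)$. Likewise the Jacobian of $\Psi_q$ is $J_0(z,q) = \det(v,\partial_1 v,\dots,\partial_{n-1} v)$, where $v = \nabla_z d(z,q)$. Since $\Phi_q$ has degree one,
$$
\int_U \kappa(\Phi_q(x))^n J(x,q) \, dx = \int_X \kappa(z)^n J_0(z,q) \, dz.
$$
The map $q \mapsto v$ is a diffeomorphism $\Sigma \to T^1_z X$, so $\int_\Sigma J_0 \, dq = \pm n\omega_n$, where $\omega_n$ is the volume of the Euclidean unit ball and the sign does not depend on $z$. Hence
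\begin{equation} \label{santalo}
\left| \int_U \frac{1}{n} \int_\Sigma \kappa(\Phi_q(x))^n J(x,q) \, dq \, dx \right| = \omega_n \int_X \kappa^n.
\end{equation}

The vector $-\theta_0(x,q)$ is the direction from $x$ to $F(q)$, and $\deg F = 1$. So the degree $\sigma$ of $\theta_0(x,\cdot) : \Sigma \to T^1_x M$ is $\pm 1$ and does not depend on $x$.

\medskip

\noindent{\bf Claim.} For all $x \in U$,
$$
\frac{\sigma}{n} \int_\Sigma \kappa(\Phi_q(x))^n J(x,q) \, dq \geq \omega_n 1_{F(B_r)}(x) - K C_\rho \delta^{1/n}.
$$

\noindent{\bf Proof of Claim:} Put $k(q) = \kappa(\Phi_q(x))$, and consider the maps $h = k\theta$ and $h_0 = k\theta_0$ from $\Sigma$ to the Euclidean space $T_x M$. Let $W(z)$ be the winding number of $h$ about $z \in T_x M$. Then
$$
\frac{1}{n} \int_\Sigma k^n J \, dq = \frac{1}{n} \int_\Sigma \det(h,\partial_1 h,\dots,\partial_{n-1} h) \, dq = \int_{T_x M} W.
$$
By (\ref{mol2}) and Lemma \ref{osculate} there is a constant $L = K C_\rho$ such that $h$ is $L$-Lipschitz, $|h - h_0| \leq L\delta$, and $k$ varies by at most $L\delta$ on each fibre of $\theta_0$. Let $N$ be the closed $2L\delta$-neighbourhood of $h(\Sigma)$. Covering $\Sigma$ by $C_\rho \delta^{1-n}$ balls of radius $\delta$ shows that $\vol N \leq K C_\rho \delta$.

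The function $W$ has compact support, and its total variation is at most the area of $h$ counted with multiplicity, which is at most $K C_\rho$. By the Sobolev inequality for functions of bounded variation, $\|W\|_{n/(n-1)} \leq K C_\rho$. H\"older's inequality now gives
$$
\int_N |W| \leq K C_\rho \delta^{1/n}.
$$

Let $z \notin N$, $z \neq 0$. Then $W(z)$ is also the winding number of $h_0$ about $z$. On the fibre $\theta_0^{-1}(z/|z|)$ we have $|k - |z|| = |h_0 - z| > L\delta$, so $k - |z|$ has constant sign there. If the sign is positive, then $k\theta_0$ avoids $z$ while $k$ is deformed linearly to the constant $1$, so $W(z) = \sigma$. If it is negative, we deform $k$ to $0$ and get $W(z) = 0$. Thus $\sigma W \geq 0$ almost everywhere outside $N$. If $x \in F(B_r)$, then $k \equiv 1$, and $\sigma W = 1$ on the part of the unit ball outside $N$. This proves the Claim.

\medskip

Integrating the Claim over $U$ and using (\ref{santalo}), we obtain
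$$
\vol F(B_r) \leq \vol B_{r'+2\eta} + K C_\rho \delta^{1/n}.
$$
We let $\rho \to \infty$, using (\ref{decay}), and then let $\eta \to 0$. $\diamond$

\medskip

\section{The projection to $X$ and its Jacobian}

\medskip

We say that $F : X \to M$ is {\it admissible} if $M$ is a straight $n$-manifold and $F$ is a continuous $\ep$-map, for a given gauge $\ep$ satisfying the hypotheses of Theorem \ref{volume}. In this section and the next we fix an integer $R \geq 5$, and put
$$
\Sigma = \Sigma_R, \qquad \Omega = B_{R-2}, \qquad \tau_R = \tau(R-4).
$$
The positive constants $C, c$, and those implicit in $O(\cdot)$, depend only on $(X,o)$ and $R$. In particular they are independent of $M$, $F$ and $\ep$.

\medskip

We define maps $\beta : \inter B_R \to C(\Sigma)$ and $b : M \to C(\Sigma)$ by
$$
\beta(y)(q) = d(y,q), \qquad b(x)(q) = b_q(x) = d(x,F(q)).
$$
The map $\beta$ is an isometric embedding for the supremum norm, since geodesic segments extend to $\Sigma$. The map $b$ is smooth near $F(B_{R-1})$.

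\medskip

\begin{definition} The defect of $F$ at radius $R$ is
$$
\Delta_R := \max_{y \in B_{R-1}} \ \min_{y' \in B_{R-1/2}} \|b(F(y)) - \beta(y')\|_\infty.
$$
\end{definition}

\medskip

For $y \in \inter B_R$ and $q \in \Sigma$ let $v(y,q) = \nabla_y d(y,q)$. Let $p(y,q) \, dq$ be the pull-back of the uniform probability measure on $T^1_y X$ by the diffeomorphism $q \mapsto v(y,q)$, and let $V = p \, v$. Then
\begin{equation} \label{isotropy}
\int_\Sigma v \otimes V \, dq = \frac{1}{n} \mathrm{Id}, \qquad \dv_y V = 0.
\end{equation}
The second identity expresses the invariance of the Liouville measure $p \, dq \, dy$ under the geodesic flow, which in the coordinates $(y,q)$ is generated by $(v,0)$; see \cite[Section 3]{bi2}.

\medskip

\begin{lemma} \label{projection} There is a smooth map $P$ from a neighbourhood of $\beta(B_{R-1/2})$ in $C(\Sigma)$ to $B_{R-1/4}$ such that
$$
\int_\Sigma (\varphi(q) - d(P\varphi,q)) \, V(P\varphi,q) \, dq = 0,
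$$
and $d(P\varphi,y) \leq C\|\varphi - \beta(y)\|_\infty$ for all $y \in B_{R-1/2}$.
\end{lemma}

\noindent{\bf Proof:} For $\varphi = \beta(y)$ the vector field $z \mapsto \int (\varphi(q) - d(z,q)) V(z,q) \, dq$ vanishes at $y$, where its derivative is $-\mathrm{Id}/n$. The Lemma follows from the implicit function theorem and compactness of $B_{R-1/2}$. The local solutions agree by local uniqueness, since $\beta$ is isometric. $\diamond$

\medskip

Let $F$ be admissible, and assume that $\Delta_R, \tau_R \leq c$ for a sufficiently small $c$. For $x \in F(B_{R-1})$ we define
$$
\psi(x) := P(b(x)), \qquad u(x,q) := b_q(x) - d(\psi(x),q).
$$
Then
\begin{equation} \label{gauge}
|u| \leq C\Delta_R, \qquad \int_\Sigma u(x,q) V(\psi(x),q) \, dq = 0.
\end{equation}
For $y \in B_{R-1}$ we have $\|b(F(y)) - \beta(y)\|_\infty \leq 2\ep(|y|)$. It follows that $d(\psi(F(y)),y) \leq C\Delta_R + 2\ep(0) \leq 1/2$, and that
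\begin{equation} \label{shell}
d(\psi(F(y)),y) + |u(F(y),q)| \leq C\tau_R \quad \hbox{if } R-4 \leq |y| \leq R-1.
\end{equation}

Let $D = \psi^{-1}(\Omega)$, $A = d\psi$ and $J = \det A$. By Lemma \ref{degree}, $\int_D J = \vol \Omega$. By (\ref{shell}), $D \subset F(B_{R-2+C\tau_R})$, so Theorem \ref{volume} gives $\vol D \leq \vol \Omega + C\tau_R$. Therefore
\begin{equation} \label{deficit}
\vol D \leq C, \qquad \int_D (1-J) \leq C\tau_R.
\end{equation}

We use Hilbert--Schmidt norms for linear maps, and $du$, $\nabla u$ refer to the variable $x$. Let $\lambda(x)$ be the distance from $A$ to the set of orientation preserving linear isometries $T_x M \to T_{\psi(x)} X$, and let
$$
Q = \int_\Sigma |du|^2 p \, dq, \qquad e = \lambda^2 + Q, \qquad E = \int_D e.
$$
We also introduce the following endomorphisms of $T_{\psi(x)} X$:
$$
f = AA^* - \mathrm{Id}, \qquad T = \int_\Sigma u \, \nabla_y V \, dq.
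$$
Here and below $p, v, V$ are evaluated at $(\psi(x),q)$. We have $|T| \leq C\Delta_R$, and $\tr T = 0$ by (\ref{isotropy}).

\medskip

\begin{lemma} \label{jacobian} {\bf (Jacobian Inequality)} On $D$ we have $|A| + |du| \leq C$, $|f| \leq C\lambda$, and
$$
e \leq C(1-J) + C'|T|^2,
$$
where $C'$ also depends only on $(X,o)$ and $R$. Consequently
\begin{equation} \label{garding}
E \leq C\tau_R + C\int_D |T|^2.
\end{equation}
\end{lemma}

\noindent{\bf Proof:} Differentiating the identity in (\ref{gauge}) in a direction $\xi \in T_x M$ gives
\begin{equation} \label{diff}
\int_\Sigma du(\xi) V \, dq = -TA\xi.
\end{equation}
Since $\nabla b_q = A^* v + \nabla u$, this can be written as $(\frac{1}{n}\mathrm{Id} - T)A\xi = \int db_q(\xi) V \, dq$. As $T$ is small and $|\nabla b_q| = 1$, we obtain the bounds on $A$, $du$ and $f$.

\medskip

Let $\mu = |A|^2/n$. We integrate $|A^* v + \nabla u|^2 = 1$ against $p \, dq$. By (\ref{isotropy}) and (\ref{diff}) the result is $1 = \mu - 2\tr(TAA^*) + Q$. Since $\tr T = 0$,
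\begin{equation} \label{trace}
1 - \mu = Q - 2\tr(Tf).
\end{equation}
In particular $(\mu-1)_+ \leq C|T|\lambda$, and we may assume $\mu \leq 2$.

\medskip

Next, for a suitable $C_1$ and a sufficiently large $C_2$, all matrices with $\mu \leq 2$ satisfy
\begin{equation} \label{matrix}
\lambda^2 + |1-\mu| \leq C_1(1-J) + C_2(\mu-1)_+.
\end{equation}
For $\mu \leq 1/2$ this is clear, since $J \leq \mu^{n/2} \leq 1/2$. Otherwise let $\lambda_1$ be the distance from $A_1 = A/\sqrt{\mu}$ to $SO(n)$. On the sphere $|A_1|^2 = n$ the determinant attains its maximum $1$ exactly on $SO(n)$, and the maximum is transversally nondegenerate, as one sees from the singular values. Hence
$$
1 - J = 1 - \mu^{n/2} + \mu^{n/2}(1 - \det A_1) \geq 1 - \mu^{n/2} + c\lambda_1^2.
$$
Together with $\lambda^2 \leq C(\lambda_1^2 + |1-\mu|)$, this gives (\ref{matrix}).

\medskip

From (\ref{trace}) and (\ref{matrix}) we get
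$$
e \leq C_1(1-J) + C|T|\lambda \leq C_1(1-J) + e/2 + C|T|^2,
$$
which is the pointwise inequality. Integrating it and using (\ref{deficit}) gives (\ref{garding}). $\diamond$

\medskip

\section{The ray transform and improvement of the defect}

\medskip

We need the solenoidal injectivity of the ray transform for tensors of class $L^2$:

\medskip

\begin{theorem} \label{ray} {\bf (Pestov--Sharafutdinov, Stefanov--Uhlmann)} Let $\Omega$ be a closed ball in a Hadamard manifold, and let $h \in L^2(\Omega)$ be a symmetric $2$-tensor field such that $\int h(\gamma',\gamma') \, dt = 0$ for almost every maximal geodesic $\gamma$ of $\Omega$. Then there is a vector field $Z \in H^1_0(\Omega)$ such that $h(\xi,\xi) = \langle \nabla_\xi Z, \xi \rangle$.
\end{theorem}

\medskip

For smooth tensors this is proved in \cite{ps}. The $L^2$ case follows because on a simple manifold a solenoidal $L^2$ tensor in the kernel of the ray transform is smooth up to the boundary \cite[Theorem 2]{su}.

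\medskip

\begin{prop} \label{energy} There are constants $c, C$ such that $E \leq C\tau_R$ for every admissible map with $\Delta_R, \tau_R \leq c$.
\end{prop}

\noindent{\bf Proof:} Suppose not. Then there is a sequence of admissible maps, with varying targets and gauges, along which $\Delta_R \to 0$, $\tau_R \to 0$ and $\tau_R/E \to 0$. By (\ref{garding}) also $E \to 0$. We omit the index of the sequence and pass to subsequences freely. We will show that $\int_D |T|^2 = o(E)$, contradicting (\ref{garding}).

\medskip

Let $N(y)$ be the number of preimages of $y \in \Omega$ under $\psi$, and let $D_0 \subset D$ be the set where $\lambda \leq 1/2$ and $N \circ \psi = 1$. We have $N \geq 1$ since $\psi$ has degree one, and $\lambda \geq 1$ wherever $J \leq 0$. By the area formula,
$$
\int_\Omega (N-1) = \int_D (|J| - J) \leq CE.
$$
Where $\lambda \leq 1/2$ we have $J \geq 2^{-n}$. Hence
\begin{equation} \label{bad}
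\vol(D - D_0) \leq 4E + 2^n \int_{\{N \geq 2\}} N \leq CE.
\end{equation}

Fix a smooth function $\chi : X \to [0,1]$ equal to $1$ on $B_{R-3}$ and supported in $\inter \Omega$, and let $w = (\chi \circ \psi) u$, extended by zero to $M \times \Sigma$. By (\ref{shell}), on $F(B_{R-1}) \times \Sigma$ we have
\begin{equation} \label{cutoff}
w = u + O(\tau_R), \qquad dw = (\chi \circ \psi) \, du + O(\tau_R).
\end{equation}
We push $w$ and $f$ forward to $X$ by putting, for regular values $y \in \Omega$ of $\psi$,
$$
W(y,q) = \sum_{\psi(x) = y} \operatorname{sgn} J(x) \, w(x,q), \qquad f_\#(y) = \sum_{\psi(x) = y} \operatorname{sgn} J(x) \, f(x),
$$
and $W = 0$ outside $\Omega$. Let $\widehat{A} : T_{\psi(x)} X \to T_x M$ be the adjugate of $A$. For a smooth vector field $Y$ on $\Omega$, Stokes' theorem gives
\begin{equation} \label{stokes}
\int_\Omega W \dv Y = \int_D w \, \psi^* d(i_Y \vol) = -\int_D dw(\widehat{A} Y).
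\end{equation}
We split the last integral into its parts over $D_0$ and $D - D_0$. On $D_0$ the map $\psi$ is injective with Jacobian at least $2^{-n}$, and on $D - D_0$ the integrand is $O(|Y|)$. Hence the distributional gradient of $W$ in $y$ is a sum
\begin{equation} \label{split}
\nabla W = a + a', \qquad \|a\|_{L^2(\Omega \times \Sigma)} \leq C\sqrt{E}, \qquad |a'|(\Omega \times \Sigma) \leq CE,
\end{equation}
where $a'$ is a vector valued measure. In the same way $f_\#$ is the sum of a term which is $O(\sqrt{E})$ in $L^2$ and a term which is $O(E)$ in $L^1$.

\medskip

By (\ref{split}) and the Poincar\'e inequality for compactly supported functions, $W/\sqrt{E}$ is bounded in $L^1(\Omega \times \Sigma)$. So we may assume that $W/\sqrt{E} \to W_\infty$ and $\chi f_\#/\sqrt{E} \to h$ weakly as measures. The symmetric tensor $h$ is in $L^2(\Omega)$. The limit $W_\infty$ is supported in $\operatorname{supp} \chi \times \Sigma$ and its gradient in $y$ is in $L^2$, so $W_\infty \in L^2(\Sigma; H^1_0(\Omega))$.

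\medskip

\noindent{\bf Claim.} $W_\infty = 0$.

\medskip

\noindent{\bf Proof of Claim:} The equation $|A^* v + \nabla u|^2 = 1$ reads
$$
\langle fv,v \rangle + 2\, du(A^* v) + |du|^2 = 0.
$$
Let $\varphi$ be a smooth function on $\Omega \times \Sigma$. We multiply by $\chi(\psi(x)) \varphi(\psi(x),q) J(x)$ and integrate over $D \times \Sigma$. We have $JA^* = \widehat{A} + O(\lambda)$, since the two sides agree when $\lambda = 0$. Using (\ref{cutoff}), and (\ref{stokes}) with $Y = \varphi v$, we obtain
$$
\int_{\Omega \times \Sigma} \varphi \, \chi \langle f_\# v,v \rangle = 2\int_{\Omega \times \Sigma} W \dv(\varphi v) + O(E + \tau_R).
$$
Dividing by $\sqrt{E}$ and passing to the limit gives
$$
2\langle \nabla W_\infty, v \rangle = -h(v,v).
$$
The integral curves of the fields $v(\cdot,q)$ in $\Omega$ are exactly the geodesics of $\Omega$, and $W_\infty$ vanishes near $\partial \Omega$. So Theorem \ref{ray} applies to $h$, and gives a vector field $Z \in H^1_0(\Omega)$. For almost every $q$ the function $2W_\infty + \langle Z,v \rangle$ belongs to $H^1_0(\Omega)$ and has zero derivative along $v$, hence it vanishes. Finally $\int_\Sigma WV \, dq = 0$ by (\ref{gauge}), so
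$$
0 = 2\int_\Sigma W_\infty V \, dq = -\int_\Sigma \langle Z,v \rangle V \, dq = -Z/n.
$$
Thus $Z = 0$ and $W_\infty = 0$. This proves the Claim.

\medskip

It remains to pass from weak to strong convergence. For a function $g$ on $\Omega \times \Sigma$ let $\mathcal{T}g(y) = \int_\Sigma g \, \nabla_y V \, dq$. On $D_0$ we have $T = (\mathcal{T}W) \circ \psi + O(\tau_R)$, and on $\psi(D_0)$ we have $|\mathcal{T}W| \leq C\Delta_R$. Let $\alpha$ be the norm of $\mathcal{T}W$ in $L^2(\psi(D_0))$. By (\ref{bad}),
\begin{equation} \label{reduce}
\int_D |T|^2 \leq C(\alpha^2 + \tau_R^2 + \Delta_R^2 E).
\end{equation}

Fix a small $t > 0$, and let $W_t$ be the convolution of $W$ in the variable $y$, in the chart $\exp_o$, with a mollifier of radius $t$. The difference $W - W_t$ is the convolution of the coordinate gradient of $W$ with a kernel of $L^1$ norm at most $Ct$. So by (\ref{split}),
$$
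W = W_t + W' + W'', \qquad \|W'\|_{L^2} \leq Ct\sqrt{E}, \qquad \|W''\|_{L^1} \leq CtE.
$$
For fixed $t$, the functions $\mathcal{T}W_t/\sqrt{E}$ are uniformly bounded, and by the Claim they tend to zero pointwise. Hence they tend to zero in $L^2(\Omega)$, and
\begin{align*}
\alpha^2 & = \int_{\psi(D_0)} \langle \mathcal{T}W, \mathcal{T}W_t + \mathcal{T}W' + \mathcal{T}W'' \rangle \\
& \leq \alpha \, (o(1) + Ct)\sqrt{E} + C\Delta_R \, tE.
\end{align*}
It follows that $\limsup \alpha^2/E \leq Ct^2$. Since $t$ is arbitrary, $\alpha^2 = o(E)$. By (\ref{reduce}) we get $\int_D |T|^2 = o(E)$, the desired contradiction. $\diamond$

\medskip

\begin{prop} \label{improve} For each integer $R \geq 5$ there are constants $\delta_R, C_R > 0$, depending only on $(X,o)$ and $R$, such that every admissible map with $\Delta_R, \tau_R \leq \delta_R$ satisfies
$$
\Delta_R \leq C_R \, \tau_R^{1/(2n+1)}.
$$
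\end{prop}

\noindent{\bf Proof:} Let $w = (\chi \circ \psi)u$ as above. The support of $w(\cdot,q)$ has diameter less than $2R$ and $M$ is straight, so for every unit speed geodesic $\gamma$,
$$
w(\gamma(0),q)^2 \leq 2R \int_0^{2R} |dw(\gamma(t),q)|^2 \, dt.
$$
We integrate over $\gamma'(0) \in T^1 M$ and over $q$. Invariance of the Liouville measure of $M$, (\ref{cutoff}) and Proposition \ref{energy} give
$$
\int_{M \times \Sigma} w^2 \leq 4R^2 \int_{M \times \Sigma} |dw|^2 \leq C\tau_R.
$$

The function $w$ is $C$-Lipschitz in $x$, and $|w(x,q) - w(x,q')| \leq 2d(q,q') + 2\tau_R$. So if $|w(x,q)| = t \geq 8\tau_R$, then $|w| \geq t/2$ on the product of the balls of radius $ct$ about $x$ and $q$. By a theorem of Croke \cite[Proposition 14]{croke}, a ball whose radius $r$ is at most half the injectivity radius has volume at least $c_n r^n$, where $c_n > 0$ depends only on $n$. This applies to all balls of $M$, and we obtain $t^{2n+1} \leq C\tau_R$.

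Thus $|u| \leq C\tau_R^{1/(2n+1)}$ on $F(B_{R-1}) \times \Sigma$, by (\ref{cutoff}). The Proposition follows on taking $y' = \psi(F(y))$ in the definition of $\Delta_R$. $\diamond$

\medskip

\section{Nearest points and extension to an isometry}

\medskip

We first observe that the distances to the sphere $\Sigma_R$ control the distances to all points outside it.

\medskip

\begin{lemma} \label{outside} Let $F$ be admissible and let $x \in F(B_{R-1})$. Let $y_R(x)$ be a point of $B_{R-1/2}$ whose image under $\beta$ is nearest to $b(x)$ in $C(\Sigma_R)$. Then for all $q \in X$ with $|q| \geq R$,
$$
|d(x,F(q)) - d(y_R(x),q)| \leq \Delta_R + 10\,\ep(R-1).
$$
\end{lemma}

\noindent{\bf Proof:} Write $y' = y_R(x)$ and $\eta = \ep(R-1)$. The segment $[y',q]$ meets $\Sigma_R$ at a point $q_1$, so
$$
d(x,F(q)) \leq d(x,F(q_1)) + d(F(q_1),F(q)) \leq d(y',q) + \Delta_R + 2\eta.
$$
For the reverse inequality, note that $M$ is the union of the closed sets $F(B_R)$ and $F(X - \inter B_R)$. The segment $[x,F(q)]$ meets both, so it contains a point $z = F(y_1) = F(y_2)$ with $|y_1| \leq R \leq |y_2|$. Then $d(y_1,y_2) \leq 2\eta$, and a point $q_2 \in [y_1,y_2] \cap \Sigma_R$ satisfies $d(z,F(q_2)) \leq 4\eta$. Hence
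$$
d(x,F(q)) \geq d(x,F(q_2)) + d(F(q_2),F(q)) - 8\eta \geq d(y',q) - \Delta_R - 10\eta.
$$
$\diamond$

\medskip

\noindent{\bf Proof of Theorem \ref{almost}:} Let $\delta_R, C_R$ be as in Proposition \ref{improve}. We choose a gauge $\ep_1 \leq \ep_0$ with $2\ep_1(0) \leq \delta_5$, whose associated function $\tau$ satisfies $\tau(0) \leq 1/4$ and
$$
\tau_R \leq \delta_R, \qquad C_R \, \tau_R^{1/(2n+1)} + 10\tau_R \leq \min(\delta_{R+1}, 1/R)
$$
for all integers $R \geq 5$. This is possible since we are prescribing one positive upper bound for each tail of the series defining $\tau$. Let $\ep$ be the gauge which Lemma \ref{continuous} associates to $\ep_1$. Given an $\ep$-map $F_0 : X \to M$, that Lemma provides an admissible $\ep_1$-map $F$ with $d(F(q),F_0(q)) \to 0$ as $q \to \infty$.

\medskip

We show by induction that $\Delta_R \leq \delta_R$ for all $R \geq 5$. Taking $y' = y$ gives $\Delta_5 \leq 2\ep_1(0) \leq \delta_5$. If $\Delta_R \leq \delta_R$, then Proposition \ref{improve} and Lemma \ref{outside} give
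\begin{equation} \label{limit}
|d(x,F(q)) - d(y_R(x),q)| \leq \min(\delta_{R+1}, 1/R)
\end{equation}
for $x \in F(B_{R-1})$ and $|q| \geq R$. In the definition of $\Delta_{R+1}$ we take $y' = y_R(F(y))$ when $|y| \leq R-1$. When $R-1 \leq |y| \leq R$ we take $y' = y$, with an error of at most $2\tau_R$. Thus $\Delta_{R+1} \leq \delta_{R+1}$, and (\ref{limit}) holds for all $R \geq 5$.

\medskip

In any straight manifold, extending the geodesic through two points $z,z'$ shows that
\begin{equation} \label{far}
d(z,z') = \limsup_{q \to \infty} |d(z,q) - d(z',q)|.
\end{equation}
Let $x \in M$. Since $F$ is onto, $y_R(x)$ is defined for $R$ large, and (\ref{limit}), (\ref{far}) give $d(y_R(x),y_{R'}(x)) \leq 1/R + 1/R'$. So $y_R(x)$ converges to a point $\pi(x) \in X$, and
$$
d(x,F(q)) - d(\pi(x),q) \to 0 \quad \hbox{as } q \to \infty.
$$
As $F$ is proper and onto, applying (\ref{far}) in $M$ and in $X$ shows that $\pi : M \to X$ preserves distances. Its image is closed since $M$ is complete, and open by invariance of domain. Hence $\pi$ is onto, and by the Myers--Steenrod theorem it is a Riemannian isometry. Its inverse $I$ satisfies
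$$
d(I(y),F_0(y)) = d(y,\pi(F_0(y))) = \limsup_{q \to \infty} |d(y,q) - d(F_0(y),F_0(q))| \leq \ep(|y|).
$$
$\diamond$

\medskip

\noindent{\bf Proof of Theorem \ref{mainthm}:} Let $\ep$ be the gauge of Theorem \ref{almost}. By Proposition \ref{straight} the manifold $M$ is straight. Choose for each $y \in X$ a point $s(y) \in S$ within $\ep(|y|)$ of $y$. Then $\iota \circ s$ is an $\ep$-map, so there is a surjective isometry $I : X \to M$ with $d(I(q),\iota(s(q))) \to 0$ as $q \to \infty$. For $z \in S$ we have, as $q \to \infty$,
$$
d(I^{-1}(\iota(z)),q) = d(\iota(z),\iota(s(q))) + o(1) = d(z,q) + o(1).
$$
By (\ref{far}), $I^{-1}(\iota(z)) = z$. Thus $I$ extends $\iota$. $\diamond$

\end{document}
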